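\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{quest}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bir}{\dashrightarrow}

\title{The number of components of a degenerate Calabi--Yau fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14E30, 14D06, 14J32}

\begin{document}

\begin{abstract}
Let $X\to Z$ be a minimal model over a curve whose generic fibre is a polarised Calabi--Yau variety. We prove that the number of components of a fibre agrees with the volume of its essential skeleton, up to a factor depending only on the dimension, the index and the degree of the generic fibre. No semi-stability is assumed. It follows that a base change with ramification index $e$ multiplies the number of components by $e^r$, up to a uniform factor, where $r$ is the dimension of the skeleton. More generally, we count the divisors computing the minimal log discrepancy over a point for klt Calabi--Yau fibrations over curves.
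\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Let $X\to Z$ be a minimal elliptic surface with a section. By Kodaira's classification, the number of components of a fibre differs from the order of the pole of the $j$-invariant by a bounded amount. So one can tell how fast the family degenerates by counting components, without first passing to a semi-stable model.

In higher dimension the speed of a degeneration is measured by the essential skeleton of Kontsevich and Soibelman \cite{KS}\cite{MN}\cite{NX}. Let $f\colon X\to Z$ be a contraction onto a smooth curve and $(X,B)$ a klt pair with $K_X+B\sim_\R 0/Z$. Let $z\in Z$ be a closed point and $c$ the lc threshold of $f^*z$. The skeleton $\Sk$ is the dual complex of $(X,B+cf^*z)$. Write $r$ for its dimension, and $N(m)$ for the number of lc places of this pair whose multiplicity in the fibre divides $m$. The volume of the skeleton is
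$$
\vol(\Sk)=\lim \frac{N(m)}{m^r}
$$
where $m$ becomes more and more divisible. It depends only on $z$ and the generic fibre. For Kodaira fibres of type $I_b$ and $I_b^*$ with $b>0$ it equals $b$ and $b/2$ respectively.

\begin{quest}\label{q}
Is the number of components of the fibre of a minimal model comparable with $\vol(\Sk)$, uniformly among degenerations of polarised Calabi--Yau varieties of a given dimension, index and degree?
\end{quest}

Exact formulae are available in special cases. A type III Kulikov degeneration of K3 surfaces with $T$ triple points has $T/2+2$ components and a skeleton of volume $T/2$; see Friedman and Scattone \cite{FS}. For abelian varieties, Halle and Nicaise \cite{HN} studied how the number of components of the N\'eron model grows under base change. For one fixed variety, Jonsson and Nicaise \cite{JN} recover Lebesgue measure on a skeleton in the limit of large ramification.

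The difficulty in Question \ref{q} is that no base change is allowed. Divisors of a given multiplicity correspond to lattice points in polytopes with non-integral vertices, and a congruence may prevent a very large polytope from containing any of them. In convex geometry there is a result of the kind we want: a lattice polytope which has an interior lattice point has volume at most a dimensional constant times the number of such points. This is due to Hensley \cite{He} and, in the linear form, to Lagarias and Ziegler \cite{LZ}. Our main theorem is an analogue for skeleta. Calabi--Yau pairs and their models are defined in \ref{s-cy}.

\begin{thm}\label{t-main}
Let $d,p,v$ be natural numbers. There is a real number $C>0$ depending only on $d,p,v$ with the following property. Let $z$ be a closed point of a smooth curve $Z$, and assume that

$\bullet$ $(F,B_F)$ is a Calabi--Yau pair of dimension $d$ and index $p$ over $k(Z)$,

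$\bullet$ there is an ample Cartier divisor $H$ on $F$ with $H^d\le v$,

$\bullet$ $(X,B)\to Z$ is a klt model of $(F,B_F)$.

\noindent Among the prime divisors over $X$ which map to $z$, let $\nu$ be the number of those with the smallest log discrepancy. Then
$$
C^{-1}\vol(\Sk)\le \nu\le C\vol(\Sk).
$$
\end{thm}

If $-K_F$ is ample, then a suitable $H$ exists automatically by the boundedness of Fano varieties \cite{B21}. In the corollaries below, $(F,B_F)$ is as in the theorem and $C$ again depends only on $d,p,v$. The first one answers Question \ref{q}.

\begin{cor}\label{c-components}
Let $X\to Z$ be a model of $(F,0)$ with terminal singularities and zero boundary. Then the number $\nu$ of irreducible components of the fibre over $z$ satisfies
$$
C^{-1}\vol(\Sk)\le \nu\le C\vol(\Sk).
$$
In particular, $\vol(\Sk)\le C$ if the fibre is irreducible.
\end{cor}

The next corollary extends the rule $I_b\mapsto I_{eb}$ to all dimensions, up to a uniform factor. There is no divisibility or coprimality condition on $e$.

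\begin{cor}\label{c-base-change}
In the setting of Corollary \ref{c-components}, let $Z'\to Z$ be a finite morphism of smooth curves with ramification index $e$ at a point $z'$ over $z$. Let $X'\to Z'$ be a terminal model, with zero boundary, of the base change of $F$. Then the number $\nu'$ of components of the fibre over $z'$ satisfies
$$
C^{-1}e^r\nu\le \nu'\le Ce^r\nu.
$$
\end{cor}

Finally, the lattice points of the skeleton are either absent or as numerous as the volume predicts.

\begin{cor}\label{c-all-or-nothing}
For every natural number $m$, either $N(m)=0$ or
$$
C^{-1}m^r\vol(\Sk)\le N(m)\le Cm^r\vol(\Sk).
$$
\end{cor}

The constant $C$ is not effective, and the polarisation cannot be dropped (Remark \ref{r-examples}). One would like a similar inequality for arbitrary klt singularities, in view of Shokurov's index and ACC conjectures. We do not obtain one, and we make no claim about those conjectures.

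The proof goes as follows. All the pairs in the theorem are pulled back from finitely many toroidal families, so the problem becomes one of counting lattice points in the fibres of a fixed map of cone complexes. Bounded toroidal models are used to study singularities of fibrations in \cite{B23} and \cite{OA}. Boundedness alone does not exclude the congruence obstructions mentioned above. To exclude them, we replace a sequence of faster and faster degenerations by one family over a surface. The large cells of the skeleta then correspond to lc places over a curve in this surface, and each of these places is itself a log Calabi--Yau fibration over the curve. The key point is that if one of them has minimal log discrepancy at most $1$, then they all have the same minimal log discrepancy (Proposition \ref{p-constant}). This carries a lattice point from one cell to all the others.

\section{Preliminaries}

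\subsection{Pairs and forms.}\label{s-forms}
We follow \cite{K13} for singularities of pairs, and we write $a(D,X,B)$ for the log discrepancy. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. After doubling $p$ we always assume that it is even.

Let $L$ be a function field over $k$. A \emph{divisor of $L$} is a prime divisor $D$ on a normal variety with function field $L$, identified with its valuation $\ord_D$. An \emph{integral valuation} is a positive integer multiple of some $\ord_D$. We extend functions of divisors to integral valuations by homogeneity.

A \emph{$p$-form} of $L$ is a non-zero rational $p$-canonical form $\theta$. We put
$$
A_\theta(D)=1+\frac1p\ord_D\theta .
$$
This is the log discrepancy of $D$ with respect to the sub-pair $(X,-\frac1p\Div\theta)$, for any normal variety $X$ with function field $L$ on which $D$ has a centre. If $A_\theta(V)=0$, the residue $\theta_V$ is a $p$-form of $k(V)$. When $V$ is a divisor on $X$, the divisor $-\frac1p\Div\theta_V$ on its normalisation is the different. As $p$ is even, the two iterated residues along a transversal intersection agree. See \cite[Section 4.1]{K13}.

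\subsection{Calabi--Yau pairs and weights.}\label{s-cy}
Let $U$ be a smooth variety. A \emph{Calabi--Yau pair of index $p$} over $k(U)$ is a geometrically integral projective klt pair $(F,B_F)$ over $k(U)$ with $B_F\ge0$ and $p(K_F+B_F)\sim0$. We do not require $p$ to be minimal. There is a rational $p$-canonical form $\omega$ on $F$ with $\Div\omega=-pB_F$, unique up to $k(U)^*$.

Let $R\subset U$ be a prime divisor with local equation $t$. Choose a generator $\zeta$ of $\mathcal O_U(K_U+R)$ at the generic point of $R$, and let $\theta=\omega\otimes\zeta^{p}$. This is a $p$-form of the function field of $F$. A divisor $D$ of this field \emph{lies over $R$} if $\ord_D$ restricts to $m(D)\ord_R$ with $m(D)>0$. Since $(F,B_F)$ is klt, a log resolution shows that $A_\theta(D)/m(D)$ has a minimum $\mu\in\Q$ on these divisors. The \emph{weight} of $D$ is
$$
w(D)=A_\theta(D)-\mu\, m(D)\ge0 .
$$
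It does not depend on $\omega$ or $\zeta$. We call $D$ \emph{essential} if $w(D)=0$.

Suppose that $U=Z$ is a curve and $R=z$. A \emph{klt model} of $(F,B_F)$ is a klt pair $(X,B)$ with a contraction $f\colon X\to Z$ such that $K_X+B\sim_\R0/Z$ and the generic fibre is crepant birational to $(F,B_F)$. The divisor $\frac1p\Div\theta+B$ is then vertical and relatively trivial, hence a multiple of $f^*z$ near the fibre. Therefore
\begin{equation}\label{e-discrepancy}
a(D,X,B)=w(D)+c\,m(D)
\end{equation}
for every $D$ over $z$, where $c>0$ is the lc threshold of $f^*z$. In particular, $N(m)$ is the number of integral valuations $\xi$ over $z$ with $w(\xi)=0$ and $\xi(t)=m$.

\subsection{Contracting components of a fibre.}
We remove unwanted components by raising their coefficients and running an LMMP. Arguments of this type, combined with adjunction, appear in \cite[Section 3]{B16}. For a version close to the one below, see \cite{OA}.

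\begin{lem}\label{l-contract}
Let $X\to U$ be a contraction onto a smooth variety, $R\subset U$ a prime divisor, and $(X,\Delta)$ a log smooth pair with rational boundary. Assume that

$\bullet$ every stratum of $\lfloor\Delta\rfloor$ dominates $U$,

$\bullet$ $K_X+\Delta\sim_\Q E/U$ with $E\ge0$,

$\bullet$ on the generic fibre, $E$ is exceptional for a birational morphism to a normal projective variety,

$\bullet$ some prime divisor of $X$ lying over $R$ is not a component of $E$.

\noindent Then, over a neighbourhood of the generic point of $R$, an LMMP on $K_X+\Delta$ terminates and contracts exactly the components of $E$.
\end{lem}

\begin{proof}
Spread out the given birational morphism over an open subset of $U$. An LMMP over its target contracts $E$ by \cite[Theorem 3.4]{B12}. So $(X,\Delta)$ has a good minimal model over this open subset. By \cite[Theorem 1.1]{HX}, a dlt pair with rational boundary has a good minimal model over $U$ provided that it has one over an open subset whose inverse image meets all the lc centres. Hence an LMMP$/U$ with scaling of an ample divisor ends with a good minimal model $Y$ \cite[Theorem 4.1]{B12}. It can contract only components of $E$.

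A rational function whose poles are contained in $E$ is constant on the generic fibre, by the third assumption. It has no pole along $R$, by the fourth. So, near the generic point of $R$, the direct image of $\mathcal O_X(lE)$ is $\mathcal O_U$ for all sufficiently divisible $l$. The same holds for $\mathcal O_Y(lE_Y)$. Since $E_Y$ is semi-ample$/U$, it vanishes there.
\end{proof}

\begin{lem}\label{l-dlt}
In the setting of \ref{s-cy}, fix finitely many essential divisors. Over a neighbourhood of the generic point of $R$, there is a contraction $Y\to U$, with generic fibre birational to $F$, such that
$$
\Gamma_Y=-\frac1p\Div\theta+\mu\Div t
$$
is effective, $(Y,\Gamma_Y)$ is dlt, and $\lfloor\Gamma_Y\rfloor=\Supp\Div t$ contains the given divisors.
\end{lem}

\begin{proof}
Choose a smooth model $X\to U$ containing the given divisors and at least one essential divisor, such that the supports of $\Div\theta$ and $\Div t$ have simple normal crossings. Shrink $U$ so that all their vertical components lie over $R$. Define $\Gamma$ on $X$ by the same formula. Raise its negative horizontal coefficients to $0$ and its coefficients along $\Supp\Div t$ to $1$, and call the result $\Delta'$.

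Apply Lemma \ref{l-contract} to $\Delta=\Delta'-\epsilon\Div t$ and $E=\Delta'-\Gamma$, for a small rational $\epsilon>0$. The resulting LMMP is also an LMMP on $K_X+\Delta'$. So $(Y,\Delta'_Y)$ is dlt, and $\Delta'_Y=\Gamma_Y$.
\end{proof}

\subsection{The skeleton.}\label{s-skeleton}
Let $U=Z$ be a curve. The skeleton $\Sk$ is the closure of the set of valuations $\ord_D/m(D)$, with $D$ essential, in the topology of pointwise convergence. The lc places of a dlt pair are monomial at its strata. So $\Sk$ is homeomorphic to the dual complex of $\lfloor\Gamma_Y\rfloor$ in Lemma \ref{l-dlt} (cf. \cite{NX}). All the minimal lc centres of $(Y,\Gamma_Y)$ have the same dimension by \cite[Theorem 4.40]{K13}. Thus $\Sk$ has pure dimension $r\le d$.

\subsection{Toroidal morphisms.}\label{s-toroidal}
We use strict toroidal embeddings as in \cite{AK}. Let
$$
g\colon(\Y,D_\Y)\to(S,D_S)
$$
be a surjective toroidal morphism of projective varieties with $S$ smooth and with geometrically integral generic fibre. It induces a map $\phi\colon\Sigma\to\Sigma_S$ of finite cone complexes. We write $\Y_\sigma$ and $S_\tau$ for the open strata, $\sigma^\circ$ for the relative interior of a cone, and $\sigma(\Z)$ for its lattice points. The sheaf
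$$
\omega^{\log}_{\Y/S}=\mathcal O_\Y(K_\Y+D_\Y-g^*(K_S+D_S))
$$
is invertible.

Assume that $\phi$ maps every cone onto a cone. If $\phi(\sigma)=\tau$, then $\Y_\sigma\to S_\tau$ is smooth and surjective. Indeed, the closure of $\Y_\sigma$ maps onto the closure of $S_\tau$ by properness. The local toric models show that the map of open strata is smooth, and that $\Y_\sigma$ is dense in each fibre of its closure over $S_\tau$.

Let $U$ be smooth with a simple normal crossing divisor $D_U$, and let $h\colon U\to S$ satisfy $h^{-1}D_S\subseteq D_U$. Let $\Y_U$ be the normalisation of the main component of $\Y\times_SU$. It is the fibre product of fine and saturated log schemes, so it is toroidal and log smooth over $U$, and $\omega^{\log}_{\Y_U/U}$ is the pullback of $\omega^{\log}_{\Y/S}$ \cite{Ka1}\cite{Ka2}.

Let $\xi$ be an integral valuation with a centre on $\Y_U$. Its log discrepancy $\ell(\xi)$ with respect to the toroidal boundary is a non-negative integer. It vanishes exactly for the valuations defined by lattice points of the cones of $\Y_U$. If the centre of $\xi$ maps into $\Y_\sigma$, then evaluating $\xi$ on local Cartier divisors supported on $D_\Y$ gives a lattice point $x(\xi)\in\sigma^\circ$.

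Let $u$ be the generic point of a stratum of $D_U$, and $t_1,\dots,t_j$ equations of the components through $u$. Suppose $h(u)\in S_\tau$. The orders of contact of $h$ with $D_S$ along these components are lattice points $n_1,\dots,n_j\in\tau$. For a cone $\sigma$ with $\phi(\sigma)=\tau$, put
$$
\tilde\sigma=\Big\{(x,m_1,\dots,m_j)\in\sigma\times\R_{\ge0}^j \ \Big|\ \phi(x)=\sum m_in_i\Big\},
$$
with the induced lattice.

\begin{lem}\label{l-strata}
There is a number $C_0$, depending only on $g$, such that the following holds. There are strata of $\Y_U$ lying over $u$ and over $\Y_\sigma$ if and only if $\tilde\sigma$ meets $\sigma^\circ\times\R_{>0}^j$. There are at most $C_0$ of them, and the cone of each is $\tilde\sigma$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the monoids dual to $\sigma$ and $\tau$. Near a point of $\Y_\sigma\times_Su$, the scheme $\Y_U$ is obtained from $\Y\times_SU$ by replacing the chart $P\oplus_Q\Z_{\ge0}^j$ with its saturation in the group $M=(P^{\rm gp}\oplus\Z^j)/Q^{\rm gp}$.

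The fibre over this point is non-empty exactly when no non-zero element of $P$ or $\Z_{\ge0}^j$ becomes invertible. By duality, this is the stated condition. In that case the cone dual to the saturated monoid is $\tilde\sigma$, and the number of geometric points of the fibre is the order of the torsion subgroup of $M$.

Since $\phi(\sigma)=\tau$, the map $Q^{\rm gp}\to P^{\rm gp}$ is injective. So $\Z^j$ injects into $M$, and the torsion of $M$ injects into that of $P^{\rm gp}/Q^{\rm gp}$. The union of the strata in question is therefore equidimensional, and finite and surjective of bounded degree over $\Y_\sigma\times_Su$. The latter is equidimensional with a bounded number of components.
\end{proof}

\subsection{Lattice points in fibres of cones.}
Let $\sigma$ be a rational polyhedral cone, and $\Lambda$ the lattice of its linear span. Let $\phi\colon\sigma\to\R_{\ge0}^j$ be a surjective integral linear map with $\sigma\cap\ker\phi=0$. Denote by $\vol_\sigma(y)$ the volume of the polytope $\sigma\cap\phi^{-1}(y)$ with respect to $\Lambda\cap\ker\phi$. If this lattice is zero, the volume is $1$.

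\begin{lem}\label{l-count}
Let $y_i\in\Z^j$ be a sequence all of whose coordinates tend to $+\infty$. Fix a natural number $m$ and $y_0\in\Z^j$. Let $l_i$ be the number of points of $\sigma(\Z)$ over $my_i+y_0$. Then $l_i/\vol_\sigma(y_i)$ is bounded above for large $i$. If $my_i+y_0\in\phi(\Lambda)$ for all $i$, then it is also bounded away from zero for large $i$.
\end{lem}

\begin{proof}
The function $\vol_\sigma$ is homogeneous. It is non-decreasing in each coordinate, because the fibre over $y+y'$ contains a translate of the fibre over $y$.

Let $T$ be a half-open fundamental parallelepiped of $\Lambda\cap\ker\phi$, and pick $x_0\in\sigma$ with $x_0\pm T\subset\sigma$. Let $l(y)$ be the number of points $x\in\sigma(\Z)$ over $y$. The sets $x+x_0+T$ are disjoint, so
$$
l(y)\le\vol_\sigma(y+\phi(x_0)).
$$
Suppose $y\in\phi(\Lambda)$. For any $x'\in\sigma$ over $y-\phi(x_0)$, there is $x\in\Lambda$ over $y$ with $x'+x_0\in x+T$. This $x$ belongs to $\sigma$. So
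$$
l(y)\ge\vol_\sigma(y-\phi(x_0)).
$$
For $y=my_i+y_0$ and large $i$, the vectors $y\pm\phi(x_0)$ lie between $\frac m2y_i$ and $2my_i$ in every coordinate. The lemma follows.
\end{proof}

\section{Comparing log discrepancies on essential divisors}

In this section $U$ is a smooth surface with local coordinates $s,t$ at a closed point $o$, and $R$ is the curve $s=0$. Let $(F,B_F)$ be a Calabi--Yau pair of index $p$ over $k(U)$. Let $\theta$ be a $p$-form as in \ref{s-cy}, and assume that $\mu=0$ along $R$. Then each essential divisor $P$ over $R$ has a residue $\theta_P$, and $k(P)$ contains $k(R)$.

Fix a real number $b$. For a divisor $D$ of $k(P)$ lying over $o\in R$, put
$$
\alpha(D)=A_{\theta_P}(D)+b\ord_Dt .
$$

\begin{prop}\label{p-constant}
Assume that $\alpha(D)>0$ for all such $P$ and $D$, and let $a\le1$. If the function field of one essential divisor has a divisor $D$ over $o$ with $\alpha(D)\le a$, then the function field of every essential divisor has one.
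\end{prop}

We need to move divisors up from an lc place and down to an lc place. The first is always possible.

\begin{lem}\label{l-up}
Let $\eta$ be a $p$-form of a function field $L$, and $V$ a divisor with $A_\eta(V)=0$. Let $t\in L$ satisfy $\ord_Vt=0$, and let $D$ be a divisor of $k(V)$ with $\ord_Dt>0$. Then, on a smooth projective model of $L$ dominating any given one, $D$ is a component of the transversal intersection of $V$ with a prime divisor $G$ such that
$$
A_\eta(G)=A_{\eta_V}(D)\quad\text{and}\quad \ord_Gt=\ord_Dt .
$$
\end{lem}

\begin{proof}
Take a model containing $V$, and blow it up so that $D$ becomes a divisor on the birational transform of $V$. Then take a log resolution of $\Supp\Div\eta\cup\Supp\Div t$. Since $t|_V$ vanishes along $D$, a component $G\neq V$ of the resulting simple normal crossing divisor contains $D$. No third component does, because $D$ has codimension two. Both equalities are now clear in local coordinates.
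\end{proof}

\begin{lem}\label{l-down}
Let $L$ be a function field containing $k(R)$, and $\eta$ a $p$-form of $L$. Assume that $L$ has a normal model $P$, projective over an open subset of $R$, on which $-\frac1p\Div\eta$ is an effective lc boundary. Assume also that $A_\eta(D)+b\ord_Dt$ is positive for every divisor $D$ of $L$ over $o$, and that it equals $a\le1$ for one of them.

Let $V$ be a divisor of $L$ which dominates $R$ and has $A_\eta(V)=0$. Then $k(V)$ has a divisor $D'$ over $o$ with
$$
A_{\eta_V}(D')+b\ord_{D'}t\le a .
$$
\end{lem}

\begin{proof}
Let $D$ be a divisor with value $a$. Let $R'$ be the normalisation of $R$ in the algebraic closure of $k(R)$ in $L$. Let $o'\in R'$ be the point below $D$. We work over a neighbourhood of $o'$.

Choose a smooth model $X\to R'$ which contains $D$ and $V$ and whose generic fibre dominates that of $P$. We may assume that $\Supp\Div\eta$ and the fibre over $o'$ have simple normal crossings. Put
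$$
\Gamma=-\frac1p\Div\eta-b\Div t .
$$
The horizontal coefficients of $\Gamma$ are at most $1$, and that of $V$ is $1$. The vertical coefficients are less than $1$, and that of $D$ is $1-a\ge0$.

Define $\Gamma_0$ in the same way using a rational number $b_0\le b$, so close to $b$ that the vertical coefficients stay below $1$. Raise the negative horizontal coefficients of $\Gamma_0$ to $0$. Strictly raise the coefficient of every component of the fibre other than $D$ to a rational number in $(0,1)$. This gives a boundary $\Delta$. No stratum of $\lfloor\Delta\rfloor$ is contained in the fibre, by the normal crossing condition. The horizontal part of $E=\Delta-\Gamma_0$ is exceptional over $P$. So Lemma \ref{l-contract} gives a birational contraction $X\bir Y/R'$ which contracts exactly the components of $E$.

On $Y$ the divisor $\Gamma_Y$ is effective, $V$ is one of its components, and $D$ is the only component of the fibre. As $V$ is proper over $R'$, its normalisation has a prime divisor $D'$ over $o'$. The image of $D'$ in $Y$ is a component of $V\cap D$.

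Every divisor with this centre has positive log discrepancy for $(Y,\Gamma_Y)$, by assumption. So the pair is plt at its generic point. By the formula for the different \cite[Proposition 3.9 and Corollary 3.10]{Sh}, the coefficient of $D'$ in the different is at least
$$
1-\frac1l+\frac{1-a}{l}\ge1-a
$$
for some natural number $l$. On the other hand, by \ref{s-forms}, this coefficient is $1-A_{\eta_V}(D')-b\ord_{D'}t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-constant}]
Let $P$ be an essential divisor with the stated property, and let $Q$ be any other. Lemma \ref{l-dlt} gives a dlt model $(Y,\Gamma_Y)$, over a neighbourhood of the generic point of $R$, which contains both. Its fibre over that point is connected and all its components are essential. By induction along a chain of components, we may assume that $P\cap Q$ has a component $V$ dominating $R$.

Since $(Y,\Gamma_Y)$ is dlt, $P$ is normal and $-\frac1p\Div\theta_P$ is an effective lc boundary on it. Moreover $P$ and $Q$ meet transversally at the generic point of $V$. So $A_{\theta_P}(V)=A_{\theta_Q}(V)=0$, and the two residues on $V$ agree. Lemma \ref{l-down}, applied to $k(P)$, gives a divisor of $k(V)$ over $o$ with value at most $a$. Lemma \ref{l-up}, applied to $k(Q)$, gives a divisor of $k(Q)$ over $o$ with the same value.
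\end{proof}

\section{Counting divisors in a bounded family}

\begin{lem}\label{l-family}
Given $d,p,v$, there are finitely many toroidal morphisms $g\colon\Y\to S$ as in \ref{s-toroidal}, each with a dense open subset $S^\circ\subseteq S\setminus D_S$ and a rational section $\Theta$ of $(\omega^{\log}_{\Y/S})^{\otimes p}$ whose divisor is supported on $D_\Y$, such that

$\bullet$ the fibre of $(\Y,\Theta)$ over any field-valued point of $S^\circ$ is birational to $(F,\omega)$ for some Calabi--Yau pair of index $p$,

$\bullet$ every $(F,B_F)$ as in Theorem \ref{t-main} arises in this way from a $k(Z)$-point of one of the $S^\circ$.
\end{lem}

\begin{proof}
A bounded multiple of $H$ is very ample by \cite[Theorem 1.1 and Lemma 1.2]{K93}. Replace $H$ by this multiple. Since $K_F+(d+1)H$ is pseudo-effective, we have $B_F\cdot H^{d-1}\le(d+1)H^d$. The coefficients of $B_F$ belong to $\frac1p\Z$. So $F$, together with the reduced divisors on which $B_F$ has a given coefficient, defines a $k(Z)$-point of a fixed scheme of finite type over $k$, built from Hilbert schemes.

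The points of this scheme whose fibres are Calabi--Yau pairs of index $p$ form a constructible set. Indeed, on a dense open subset of each integral subscheme, normality of the fibres is constant, the sheaf $\mathcal O(p(K+B))$ commutes with base change, its triviality on fibres is constant, and a log resolution of the generic fibre spreads out. We can thus divide this set into finitely many smooth varieties, over each of which there is a relative form restricting to a form $\omega$ on every fibre.

Compactify one of these families. By \cite[Theorem 2.1]{AK}, it becomes toroidal after birational modifications of the source and the target, with any prescribed proper closed subset contained in the boundary. We may therefore assume that the form has no zeros or poles outside the boundary. After subdividing the cone complexes, every cone maps onto a cone and the base is smooth \cite[Proposition 4.4]{AK}. Let $S^\circ$ be an open set over which the base is unchanged and the fibres are modified birationally. The rest of the parameter space is treated by Noetherian induction.
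\end{proof}

\subsection{The weight on the cone complex.}\label{s-weight}
Fix one of these families for the rest of the section. The $\Q$-Cartier divisor $\frac1p\Div\Theta$ defines a function $\psi\colon\Sigma\to\R$ which is rational and linear on each cone. On $\phi^{-1}(0)$ it is the log discrepancy of the generic fibre, so it is positive away from $0$. Hence
$$
\mu(n)=\min\{\psi(x)\mid\phi(x)=n\}
$$
is defined for all $n\in\Sigma_S$.

By properness, a cone mapping onto a face of $\tau$ is a face of a cone mapping onto $\tau$. So for $n\in\tau$ it is enough to take the minimum over the latter cones. It follows that $\mu$ is continuous and rational piecewise linear. Subdivide $\Sigma_S$, keeping $S$ smooth and projective, and pull the subdivision back to $\Sigma$. We may then assume that $\mu$ is linear on each cone. Cones still map onto cones. Put
$$
w=\psi-\mu\circ\phi\qquad\text{and}\qquad\Sigma_0=\{w=0\}.
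$$
Then $w$ is non-negative and linear on each cone, $\Sigma_0$ is a subcomplex mapping onto $\Sigma_S$, and each ray of $\Sigma_0$ maps onto a ray.

Fix a natural number $q$ such that

$\bullet$ $qw$ and $q\mu$ take integer values at lattice points,

$\bullet$ each ray of $\Sigma_0$ has a lattice point which maps to $q$ times the primitive generator of its image.

Let $n$ be a lattice point of $\Sigma_S$. A \emph{point over $n$} is a pair $(x,m)$, where $x$ is a lattice point of $\Sigma$, $m$ is a natural number, and $\phi(x)=mn$. For a real number $c>0$, let $a(n,c)$ be the minimum of $w(x)+cm$ on the points over $n$. Let $\nu(n,c)$ be the number of points at which it is attained. There is a point $(x,q)$ over $n$ with $w(x)=0$, so every minimising point has $m\le q$.

Finally, let $J(n)$ be the number of points $(x,m)$ over $n$ with $w(x)\le1$ and $m\le qd$. It is finite because $w$ is positive on $\phi^{-1}(0)\setminus\{0\}$.

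\begin{prop}\label{p-count}
There is a constant $C_1$ such that $J(n)\le C_1\nu(n,c)$ whenever $a(n,c)\le1$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that there are $n_i,c_i$ with $a(n_i,c_i)\le1$ and $J(n_i)/\nu(n_i,c_i)\to\infty$. We pass to subsequences freely.

Consider the values $(w(x),m)$ of the points over $n_i$ with $w(x)\le1$ and $m\le q$. They form a subset of a fixed finite set, and they include the values of all the minimising points. We may assume that this subset, and the part of it which minimises $w+c_im$, are independent of $i$. Replacing $c_i$ by $c_1$ then does not change the minimising points. So we may assume that $c_i=c$ and $a(n_i,c)=a\le1$ are constant.

We may also assume that all the $n_i$ lie in the interior of one cone $\tau\simeq\R_{\ge0}^j$, that they are congruent modulo $q$, and that each coordinate of $n_i$ is either constant or increases to infinity. Let $\tau'$ be the face spanned by the unbounded coordinates. It is not zero, since $J(n_i)\to\infty$. Put $y_i=n_i-n_1\in\tau'$. Lastly, we may assume that there are minimising points $(x_i,m_1)$ over $n_i$, with $m_1$ fixed and with all the $x_i$ in the interior of one cone $\sigma_1$.

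Let $\mathcal S$ be the set of cones of $\Sigma_0$ which map onto $\tau'$, and put
$$
W_i=\max_{\gamma\in\mathcal S}\vol_\gamma(y_i).
$$
We will show that $J(n_i)/W_i$ is bounded above and that $\nu(n_i,c)/W_i$ is bounded away from zero.

\emph{Step 2.} Let $\sigma$ be a cone mapping onto $\tau$. Add to $w$ the coordinates of $\phi$ which do not belong to $\tau'$. The result is a non-negative linear function on $\sigma$. Let $\gamma$ be the face on which it vanishes. This function is bounded, independently of $i$, on the points $(x,m)$ counted by $J(n_i)$ with $x\in\sigma$.

The monoid $\sigma(\Z)$ is finitely generated. So each such $x$ can be written as $x'+x''$, with $x'$ in a fixed finite set and $x''\in\gamma(\Z)$. We have
$$
\phi(x'')=my_i+(mn_1-\phi(x')).
$$
For large $i$ this lies in the interior of $\tau'$, which forces $\gamma\in\mathcal S$. By Lemma \ref{l-count}, $J(n_i)/W_i$ is bounded above. The same argument applied to the points $x_i$ shows that $\sigma_1$ has a face $\gamma_1\in\mathcal S$.

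\emph{Step 3.} Let $n'$ be $q$ times the sum of the primitive generators of $\tau'$. We construct a family over a surface with contact vectors $n'$ and $n_1$.

Choose a closed point of $S_\tau$ and \'etale coordinates $u_l$ centred at it, such that $u_1,\dots,u_j$ define the components of $D_S$. Set
$$
u_l=\lambda_ls^{n'_l}t^{n_{1,l}}\quad(l\le j),\qquad u_l=\lambda_lst\quad(l>j),
$$
with general constants $\lambda_l$. This defines a morphism $h\colon U\to S$ on an \'etale neighbourhood $(U,o)$ of the origin of the $(s,t)$-plane. The generic point of $U$ maps into $S^\circ$. So the generic fibre of $\Y_U\to U$ is birational to a Calabi--Yau pair of index $p$.

Let $D_U$ be the divisor $st=0$ and $R$ the curve $s=0$. Put
$$
\theta=s^{-p\mu(n')}\,\Theta\otimes\Big(\frac{ds}s\wedge\frac{dt}t\Big)^{p},\qquad b=c-\mu(n_1).
$$
Let $\xi$ be an integral valuation whose centre on $U$ contains $o$. Then
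$$
\phi(x(\xi))=\xi(s)n'+\xi(t)n_1
\quad\text{and}\quad
A_\theta(\xi)=\ell(\xi)+\psi(x(\xi))-\mu(n')\xi(s).
$$
Since $\mu$ is linear on $\tau$, we get
\begin{equation}\label{e-surface}
A_\theta(\xi)+b\,\xi(t)=\ell(\xi)+w(x(\xi))+c\,\xi(t).
\end{equation}
Thus $A_\theta\ge0$ on the divisors over $R$. Each $\gamma\in\mathcal S$ has a lattice point in its relative interior which maps to a positive multiple of $n'$. By Lemma \ref{l-strata} at the generic point of $R$, there is a divisor $Q_\gamma$ over $R$ with $A_\theta(Q_\gamma)=0$ and $x(Q_\gamma)\in\gamma^\circ$.

We are therefore in the setting of Section 3, and the $Q_\gamma$ are essential. By Lemma \ref{l-up} and \eqref{e-surface}, all the values of $\alpha$ are positive.

\emph{Step 4.} We show that $\alpha$ takes a value at most $a$. Choose a lattice point $x'\in\gamma_1$ with $\phi(x')=n'$. The cone $\tilde\sigma_1$ over $o$ contains the lattice points
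$$
e_1=(x',1,0)\quad\text{and}\quad e_2=(x_1,0,m_1).
$$
Their sum lies in $\sigma_1^\circ\times\R_{>0}^2$. So $\tilde\sigma_1$ is a cone of $\Y_U$, by Lemma \ref{l-strata}. The function \eqref{e-surface} is linear on this cone, with value $0$ at $e_1$ and value $a$ at $e_2$.

Take a smooth subdivision of the cone complex of $\Y_U$ in which the cone spanned by $e_1,e_2$ is a union of cones. Consider the two-dimensional one containing $e_1$. Its other generator is $(e_2+l'e_1)/l$ for some integers $l\ge1$ and $l'\ge0$. Let $P$ and $G$ be the divisors of these two generators. Then $P$ is essential over $R$, and it meets $G$ transversally along a stratum $D$ over $o$. Hence
$$
\alpha(D)=A_\theta(G)+b\ord_Gt=\frac al\le a .
$$

\emph{Step 5.} Fix $\gamma\in\mathcal S$. By Step 4 and Proposition \ref{p-constant}, the field $k(Q_\gamma)$ has a divisor $D$ over $o$ with $\alpha(D)\le a$. By Lemma \ref{l-up}, $D$ is a component of $Q_\gamma\cap G$ on a model dominating $\Y_U$. Put
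$$
x=x(G),\qquad l=\ord_Gs,\qquad m=\ord_Gt>0 .
$$
By \eqref{e-surface},
$$
w(x)+cm\le a\quad\text{and}\quad\phi(x)=ln'+mn_1 .
$$
Let $\Y_\sigma$ be the stratum containing the image of the generic point of $D$. Then $\sigma$ contains both $x$ and $x(Q_\gamma)$, so $\gamma$ is a face of $\sigma$. None of these data depend on $i$.

Now let $x''\in\gamma(\Z)$ satisfy $\phi(x'')=my_i-ln'$. Then $\phi(x+x'')=mn_i$ and $w(x+x'')=w(x)$. So $(x+x'',m)$ is a minimising point over $n_i$.

The vector $my_i-ln'$ is divisible by $q$. By the choice of $q$, it is the image of a lattice point of the span of $\gamma$. Lemma \ref{l-count} now shows that $\nu(n_i,c)/\vol_\gamma(y_i)$ is bounded away from zero for large $i$. As $\mathcal S$ is finite, the same holds for $\nu(n_i,c)/W_i$. Together with Step 2, this contradicts the choice of the sequence.
\end{proof}

\section{Proof of the main results}

We write $A\asymp A'$ when $A/A'$ lies between two positive constants depending only on $d,p,v$.

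\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-family}, $(F,B_F)$ comes from a $k(Z)$-point of $S^\circ$ for one of finitely many families. We fix this family and use the notation of \ref{s-weight}. The point extends to a morphism $h\colon Z\to S$. Shrink $Z$ so that $h^{-1}D_S\subseteq\{z\}$ and $z$ has an equation $t$. Let $n\in\tau^\circ$ be the contact vector at $z$.

For $\theta=\Theta\otimes(dt/t)^p$ and an integral valuation $\xi$ over $z$, we have
$$
A_\theta(\xi)=\ell(\xi)+\psi(x(\xi)),
$$
and $(x(\xi),\xi(t))$ is a point over $n$. By Lemma \ref{l-strata}, each point over $n$ comes from at least one and at most $C_0$ valuations with $\ell(\xi)=0$. So the number $\mu$ of \ref{s-cy} is $\mu(n)$, and
$$
w(\xi)=\ell(\xi)+w(x(\xi)).
$$
Let $c$ be the lc threshold of $f^*z$. By \eqref{e-discrepancy}, the smallest log discrepancy of a divisor over $z$ is $a(n,c)$. It is at most $1$, because $B\ge0$ and the fibre has a component. A minimising integral valuation is primitive and has $\ell=0$. Therefore
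\begin{equation}\label{e-nu}
\nu\asymp\nu(n,c).
\end{equation}
Similarly, if $N_0(y)$ denotes the number of lattice points of $\Sigma_0$ mapping to $y$, then
\begin{equation}\label{e-N}
N_0(mn)\le N(m)\le C_0N_0(mn).
\end{equation}

Next we compare $N_0$ with the volume. For each cone $\sigma$ of $\Sigma_0$ which maps onto $\tau$, put $\Pi_\sigma=\sigma\cap\phi^{-1}(n)$. Since the rays of $\sigma$ map onto rays of $\tau$, this polytope is a Minkowski sum of fibres over the rays. So $q\Pi_\sigma$ is a lattice polytope.

By Lemma \ref{l-strata}, $\Sk$ is a polyhedral complex whose cells are copies of the $\Pi_\sigma$, each occurring at least once and at most $C_0$ times. By \ref{s-skeleton}, every $\Pi_\sigma$ is contained in one of dimension $r$. Let $W(n)$ be the sum of the lattice volumes of the $\Pi_\sigma$ of dimension $r$. Then
\begin{equation}\label{e-W}
\vol(\Sk)\asymp W(n)\quad\text{and}\quad W(en)=e^rW(n)
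\end{equation}
for every natural number $e$.

If $\Pi$ is a lattice polytope of dimension $r$, then $l\Pi$ has $\sum_{i=0}^r h_i\binom{l+r-i}{r}$ lattice points, where $h_i\ge0$ and $\sum h_i=r!\vol(\Pi)$ \cite{St}. For $l\ge\max\{r,1\}$, this is comparable with $l^r\vol(\Pi)$ up to constants depending on $r$. Hence
\begin{equation}\label{e-ehrhart}
N_0(mn)\asymp m^rW(n)\quad\text{whenever } qd\mid m .
\end{equation}

By Proposition \ref{p-count},
$$
N_0(qdn)\le J(n)\le C_1\nu(n,c).
$$
For the opposite bound, take $0<c'<1/q^2$. Then $a(n,c')\le qc'<1/q$. So the minimising points $(x,m)$ for $c'$ have $w(x)=0$, and they all have the same $m\le q$. Multiplication by $q!d/m$ shows that $\nu(n,c')\le N_0(q!dn)$. Applying Proposition \ref{p-count} to $c'$, we obtain
$$
\nu(n,c)\le J(n)\le C_1\nu(n,c')\le C_1N_0(q!dn).
$$
In view of \eqref{e-ehrhart}, we have shown that
\begin{equation}\label{e-final}
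\nu(n,c)\asymp W(n)\quad\text{for every } c>0 \text{ with } a(n,c)\le1 .
\end{equation}
The theorem follows from \eqref{e-nu}, \eqref{e-W} and \eqref{e-final}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-components}]
The components of the fibre have log discrepancy $1$. All other divisors over $z$ have larger log discrepancy, since $X$ is terminal. Now apply Theorem \ref{t-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-base-change}]
The base change of $F$ comes from the same toroidal family as $F$, and its contact vector at $z'$ is $en$. So $\nu'\asymp W(en)=e^rW(n)\asymp e^r\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-all-or-nothing}]
Assume $N(m)\neq0$. By \eqref{e-N}, there is a point $(x,1)$ over $mn$ with $w(x)=0$. Hence $a(mn,1)=1$ and $\nu(mn,1)=N_0(mn)$. The vector $mn$ is the contact vector of a base change of $F$, so \eqref{e-final} applies to it. We get
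$$
N(m)\asymp N_0(mn)\asymp W(mn)\asymp m^r\vol(\Sk). \qedhere
$$
\end{proof}

\begin{rem}\label{r-examples}
Elliptic surfaces show that two of our hypotheses are necessary.

First, a multiple fibre of type ${}_mI_b$ with $b>0$ has $b$ components, while its skeleton has volume $b/m$. So Theorem \ref{t-main} fails without the bound on $H^d$.

Second, the bound $a(n,c)\le1$, which comes from $B\ge0$, cannot be relaxed. Take a fibre of type $I_b^*$ with $b>0$ and the sub-boundary $B=-\epsilon f^*z$, where $\epsilon>0$. The smallest log discrepancy over $z$ is $1+\epsilon$. It is attained only by the four components of multiplicity one, while $\vol(\Sk)=b/2$ is unbounded.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich, K. Karu; \emph{Weak semistable reduction in characteristic 0.} Invent. Math. 139 (2000).

\bibitem{B12} C. Birkar; \emph{Existence of log canonical flips and a special LMMP.} Publ. Math. IH\'ES 115 (2012).

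\bibitem{B16} C. Birkar; \emph{Singularities on the base of a Fano type fibration.} J. Reine Angew. Math. 715 (2016).

\bibitem{B21} C. Birkar; \emph{Singularities of linear systems and boundedness of Fano varieties.} Ann. of Math. 193 (2021).

\bibitem{B23} C. Birkar; \emph{Singularities on Fano fibrations and beyond.} arXiv:2305.18770.

\bibitem{FS} R. Friedman, F. Scattone; \emph{Type III degenerations of K3 surfaces.} Invent. Math. 83 (1986).

\bibitem{HX} C. Hacon, C. Xu; \emph{Existence of log canonical closures.} Invent. Math. 192 (2013).

\bibitem{HN} L. H. Halle, J. Nicaise; \emph{The N\'eron component series of an abelian variety.} Math. Ann. 348 (2010).

\bibitem{He} D. Hensley; \emph{Lattice vertex polytopes with interior lattice points.} Pacific J. Math. 105 (1983).

\bibitem{JN} M. Jonsson, J. Nicaise; \emph{Convergence of $p$-adic pluricanonical measures to Lebesgue measures on skeleta in Berkovich spaces.} J. \'Ec. polytech. Math. 7 (2020).

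\bibitem{Ka1} K. Kato; \emph{Logarithmic structures of Fontaine--Illusie.} In: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press (1989).

\bibitem{Ka2} K. Kato; \emph{Toric singularities.} Amer. J. Math. 116 (1994).

\bibitem{K93} J. Koll\'ar; \emph{Effective base point freeness.} Math. Ann. 296 (1993).

\bibitem{K13} J. Koll\'ar; \emph{Singularities of the minimal model program.} Cambridge Univ. Press (2013).

\bibitem{KS} M. Kontsevich, Y. Soibelman; \emph{Affine structures and non-Archimedean analytic spaces.} In: The unity of mathematics, Birkh\"auser (2006).

\bibitem{LZ} J. Lagarias, G. Ziegler; \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice.} Canad. J. Math. 43 (1991).

\bibitem{MN} M. Musta\c{t}\u{a}, J. Nicaise; \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton.} Algebr. Geom. 2 (2015).

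\bibitem{NX} J. Nicaise, C. Xu; \emph{The essential skeleton of a degeneration of algebraic varieties.} Amer. J. Math. 138 (2016).

\bibitem{OA} OpenAI; \emph{Uniform Cartier sections for Fano type contractions.} Preprint (2026), github.com/openai/math.

\bibitem{Sh} V. V. Shokurov; \emph{Three-dimensional log flips.} Russian Acad. Sci. Izv. Math. 40 (1993).

\bibitem{St} R. Stanley; \emph{Decompositions of rational convex polytopes.} Ann. Discrete Math. 6 (1980).

\end{thebibliography}

\end{document}
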